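\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\con}{\rightsquigarrow}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{FINITE EXPANSIONS OF COMPOUND KINEMATICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segal obtained the Heisenberg algebra by contracting a simple algebra.
Baugh, Finkelstein, Galiautdinov and Shiri-Garakani used such contractions
to build canonical variables with discrete spectra from qubits. We
determine for which Lie algebras this can be done, and we bound the cost.
Every real Lie algebra of dimension $d$, extended by an abelian ideal of
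regulators, is a contraction of a semisimple algebra of dimension less than
$(d+1)^3$. A compact algebra can be used exactly when the original group
has polynomial growth, and then every unitary representation is a limit of
qubit models. For a nilpotent algebra of class $c$, the sum of
$\lceil c/2\rceil$ copies of $\so(d+1)$ suffices and the regulators
decouple. The order $d^2$ is optimal for each fixed $c\ge2$. For $c=2$ the
optimal dimension is asymptotic to $2d^2/27$.
\end{abstract}

\section{Segal Doctrine with Regulators}

All Lie algebras here are real and finite-dimensional. We write
$\f g\con\f g_0$, and call $\f g_0$ a \emph{contraction} of $\f g$, if the
structure tensor of $\f g_0$ is a limit of structure tensors isomorphic to
that of $\f g$. This relation is transitive. An isomorphism class is a
semialgebraic set, so the curve selection lemma allows the limit to be
taken along a continuous path. This is therefore Segal's notion
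\cite{Segal} as formulated in \cite{BFGS}, except that we allow
$\f g_0\cong\f g$.

The Segal doctrine of \cite{BFGS} expects a compound (non-semisimple)
physical algebra to be a contraction of a semisimple one. For arbitrary Lie
algebras this cannot hold as it stands. The non-abelian algebra of
dimension $2$ is already stable. Fern\'andez Ouaridi and Omirov \cite{FO}
have even found complex nilpotent algebras, in every dimension $\ge10$,
that are not contractions of any other algebra.

One must therefore adjoin new generators, as Vilela Mendes noted
\cite{VM}. Finkelstein calls them \emph{regulators} and asks that they be
as few as possible \cite{F}. We admit them in a restricted form. We call
$\f g$ an \emph{expansion} of $L$ if
\begin{equation}
\f g\con L\ltimes V
\end{equation}
for some $L$-module $V$, regarded as an abelian ideal. The commutation
relations of $L$ are then unchanged in the limit, and it is consistent to
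set the regulators $V$ to zero. The expansion is \emph{central} if $L$ acts
trivially on $V$, so that the limit is $L\oplus\R^k$. Central regulators do
not always suffice, because the identity $\tr\ad x=0$ of a semisimple
algebra survives contraction.

An algebra is \emph{compact} if it is the Lie algebra of a compact group.
It is of \emph{type R} if every eigenvalue of every $\ad x$ lies on the
imaginary axis. A connected Lie group has polynomial growth exactly when
its algebra is of type R \cite{Guiv,Jenkins}.

\section{Examples}

Segal's relations can be written
\begin{equation}
[q,p]=i,\qquad [i,q]=\ep^2p,\qquad [p,i]=\ep^2q .
\end{equation}
They exhibit $\so(3)$ as a compact expansion of the Heisenberg algebra with
$V=0$. Ricci proved the corresponding limit of unitary representations
\cite{Ricci}, and Dooley and Rice treated Cartan motion groups \cite{DR}.
In \cite{BFGS} Segal's generators, and those of an $\so(3,3)$ that expands
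the Poincar\'e--Heisenberg algebra, are sums of Clifford bilinears over $N$
cells.

The Poincar\'e--Heisenberg case goes back to Yang \cite{Yang} and is
analyzed in \cite{VM,CO}. Palev statistics replaces the algebra of several
bosons by a classical simple algebra \cite{Palev}. Non-solvable
contractions of semisimple algebras of dimension at most $8$ are found in
\cite{CS}. These results concern particular algebras or families.

For general $L$, the only route we know from the literature is to embed $L$
in some $\f{sl}(M,\R)$ by Ado's theorem and apply the In\"on\"u--Wigner
contraction \cite{IW}. The published bounds for $M$ are exponential in
$d=\dim L$; for nilpotent $L$, Burde's bound on the degree of a faithful
representation is $3\cdot2^d/\sqrt d$ \cite{Burde}. This route also gives a
non-compact simple algebra, which has no non-trivial finite-dimensional
unitary representation. Our construction removes the exponential cost for
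all $L$, and removes the non-compactness whenever that is possible.

\section{Expansion Principles}

Powers of $\so$, $\f{sl}$ and $\f{aff}$ denote direct sums of copies.

\begin{theorem}\label{T1}
Let $L$ be a Lie algebra of dimension $d\ge2$.
\begin{enumerate}
\item[(a)] If $L$ is nilpotent of class at most $c$, then
$\so(d+1)^{\lceil c/2\rceil}$ is a central expansion of $L$.
\item[(b)] $L$ has a semisimple expansion of dimension less than $(d+1)^3$.
\item[(c)] $L$ has a compact expansion if and only if it is of type R. It
then has a compact semisimple one of dimension less than $(d+1)^3/2$.
\item[(d)] Let $M\ge(d+1)^2+d$. The simple algebra $\f{sl}(M,\R)$ is an
expansion of $L$, and so is $\so(M)$ if $L$ is of type R. Both are central
expansions if $L$ is nilpotent.
\end{enumerate}
\end{theorem}

Let $D_c(d)$ be the least $D$ such that every nilpotent algebra of
dimension $d$ and class at most $c$ has a semisimple expansion of dimension
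at most $D$.

\begin{theorem}\label{T2}
For every $c\ge2$,
\[
\tfrac{2}{27}d^2-O(d)\le D_c(d)\le\lceil c/2\rceil\,\tfrac{d(d+1)}2 .
\]
Moreover $D_2(d)=\frac2{27}d^2+O(d^{9/5})$, and this asymptotic value is
attained by compact central expansions.
\end{theorem}

Now let $\pi$ be a unitary representation of the simply connected group of
$L$, and let $\Omega$ be a smooth unit vector. We call $(\pi,\Omega)$ a
\emph{state}. Its \emph{moments} are the numbers
$\langle\Omega,\pi(x_1)\cdots\pi(x_r)\Omega\rangle$ with $x_i\in L$. Let
$\mathcal D$ be the span of the vectors $\pi(x_1)\cdots\pi(x_r)\Omega$,
$r\ge0$. The state is \emph{faithful} if $\pi(x)\mathcal D=0$ implies
$x=0$.

A \emph{finite model} of the state over a compact algebra $\f k$ is a
sequence $(\rho_\nu,J_\nu,\Omega_\nu)$. Here $\rho_\nu$ is a
finite-dimensional skew-Hermitian representation of $\f k$, the map
$J_\nu:L\to\f k$ is linear, and $\Omega_\nu$ is a unit vector. Writing
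$\breve x=\rho_\nu(J_\nu x)$, we require that
\begin{equation}
\langle\Omega_\nu,\breve x_1\cdots\breve x_r\Omega_\nu\rangle\to
\langle\Omega,\pi(x_1)\cdots\pi(x_r)\Omega\rangle
\end{equation}
for all $x_1,\dots,x_r$. Each variable $\breve x$ has a finite spectrum.
The commutation relations of $L$ are recovered in norm on the vectors
$\breve x_1\cdots\breve x_r\Omega_\nu$, since the squared norm of the error
is a linear combination of moments.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] If $L$ is of type R, every state has a finite model over the
compact algebra of Theorem \ref{T1}(c). For nilpotent $L$ one may use the
algebra of Theorem \ref{T1}(a), and for class $2$ that of Theorem
\ref{T2}. The variables can be taken in the Clifford form
\begin{equation}\label{cliff}
\breve x=\frac14\sum_{n=1}^{N_\nu}\sum_{\alpha,\beta}
(J_\nu x)_{\alpha\beta}\,\gamma^\alpha(n)\gamma^\beta(n),
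\end{equation}
with a number of qubits per cell that depends only on $L$.
\item[(b)] If a faithful state of $L$ has a finite model, then $L$ is of
type R.
\item[(c)] In each dimension $d$ there is an algebra of class at most $2$
for which every finite model of a faithful state has
$\dim\f k\ge\frac2{27}d^2-O(d)$.
\end{enumerate}
\end{theorem}

\section{Contraction Rules}

Suppose that $\f g=\bigoplus_iW_i$ with real weights $i$, and that
$[W_i,W_j]\subset\bigoplus_{l\le i+j}W_l$. Let $\delta_\ep$ act as $\ep^i$
on $W_i$. In the product $\delta_\ep^{-1}[\delta_\ep x,\delta_\ep y]$, the
$W_l$-component of $[W_i,W_j]$ acquires the factor $\ep^{i+j-l}$. Hence
$\f g$ contracts to the algebra that retains only the components with
$l=i+j$. Weight $0$ on a subalgebra $\f a$ and weight $1$ on a complement
give the In\"on\"u--Wigner contraction
\begin{equation}\label{IW}
\f g\con\f a\ltimes(\f g/\f a).
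\end{equation}
The first lemma shows that $L$ need only be a quotient of a subalgebra.

\begin{lemma}\label{quot}
Let $\f a\subset\f g$ be a subalgebra and $p:\f a\to L$ a surjective
homomorphism. If $\ad_{\f g}x$ is nilpotent for all $x\in\ker p$, then
$\f g$ is an expansion of $L$. If it is nilpotent for all $x\in\f a$, then
$\f g$ is a central expansion.
\end{lemma}

\begin{proof}
First contract $\f g$ to $\f g_1=\f a\ltimes(\f g/\f a)$. The ideal
$\f m=\ker p\ltimes(\f g/\f a)$ is nilpotent by Engel's theorem, and
$\f g_1/\f m\cong L$. Put $\f m^0=\f g_1$, $\f m^1=\f m$, and
$\f m^{j+1}=[\f m,\f m^j]$ for $j\ge1$. Then
$[\f m^i,\f m^j]\subset\f m^{i+j}$. Give weight $-j$ to a complement of
$\f m^{j+1}$ in $\f m^j$. In the resulting contraction the weight-zero part
is a subalgebra isomorphic to $L$. Applying (\ref{IW}) to it gives
$L\ltimes V$.

Under the second hypothesis $\f g_1$ is nilpotent, and hence so is its
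contraction $L\ltimes V$. The chain $V_1=V$, $V_{j+1}=[L,V_j]$ then reaches
$0$. Give weight $0$ to $L$ and weight $-j$ to a complement of $V_{j+1}$ in
$V_j$. The action of $L$ on $V$ strictly lowers the weight, so it
disappears in the limit.
\end{proof}

Let $E=E_1\oplus\dots\oplus E_r$ be an orthogonal sum of Euclidean spaces.
Let $\f b(E)$ be the algebra of block upper triangular operators with
skew-symmetric diagonal blocks. If the $E_i$ are lines, it consists of the
strictly upper triangular matrices. The following limit is familiar from
the compactification of symmetric spaces \cite{GJT}.

\begin{lemma}\label{tri}
$\so(E)\con\f b(E)$.
\end{lemma}

\begin{proof}
Write $X\in\f b(E)$ as $\sum_{j\ge0}X_j$ with $X_jE_i\subset E_{i-j}$. Let
$A_\ep$ act as $\ep^i$ on $E_i$, and put
\begin{equation}\label{Theta}
\Theta_\ep X:=X-\sum_{j>0}\ep^{2j}X_j^{\sf T}
=A_\ep\Big(X_0+\sum_{j>0}\ep^j(X_j-X_j^{\sf T})\Big)A_\ep^{-1}.
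\end{equation}
This is a linear isomorphism of $\f b(E)$ onto $A_\ep\so(E)A_\ep^{-1}$. Its
inverse is the map $P$ that deletes the blocks below the diagonal. As
$\ep\to0$ we have $P[\Theta_\ep X,\Theta_\ep Y]\to[X,Y]$.
\end{proof}

\section{Nilpotent Kinematics}

For a vector space $W$ let $\f{aff}(W)\subset\f{gl}(W\oplus\R)$ consist of
the matrices
$(\Delta,v)=\left(\begin{smallmatrix}\Delta&v\\0&0\end{smallmatrix}\right)$.
Their product is
\[
[(\Delta,v),(\Delta',v')]=([\Delta,\Delta'],\Delta v'-\Delta'v).
\]
A positively graded algebra has the classical faithful representation
$x\mapsto(\ad x,jx)$, for $x$ of degree $j$. Zusmanovich's proof of Ado's
theorem also starts from the graded case and descends to quotients
\cite{Z}. Lemma \ref{quot} makes the descent unnecessary. We use the same
formula without a grading, and remove the factor $j$ by numerical
quadrature.

Let $\f n$ be nilpotent of class at most $2m$, with lower central series
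$\f n=\f n^1\supset\f n^2\supset\cdots$. The Gauss--Legendre rule with $m$
nodes $t_\alpha\in(0,1)$ and weights $w_\alpha$ integrates polynomials of
degree less than $2m$ exactly. Thus
\begin{equation}\label{gauss}
\sum_{\alpha=1}^m w_\alpha t_\alpha^{\,j-1}=\int_0^1t^{j-1}dt=\frac1j,
\qquad 1\le j\le2m .
\end{equation}
For $j\ge1$ and $x\in\f n^j$ define
\begin{equation}
\theta_j(x)=\big(t_\alpha^{\,j}\,(\ad x,\,jx)\big)_{\alpha=1}^m
\in\f{aff}(\f n)^m ,
\end{equation}
and let $\tilde{\f n}$ be the span of these elements.

\begin{lemma}\label{quad}
$\tilde{\f n}$ is a subalgebra, and there is a surjective homomorphism
$p_{\f n}:\tilde{\f n}\to\f n$ with $p_{\f n}\theta_j(x)=x$. If $\Delta$ is
a derivation of $\f n$, then $\bar\Delta=((\Delta,0))_{\alpha=1}^m$
normalizes $\tilde{\f n}$, and
$p_{\f n}[\bar\Delta,v]=\Delta p_{\f n}v$ for $v\in\tilde{\f n}$.
\end{lemma}

\begin{proof}
For $x\in\f n^i$ and $y\in\f n^j$ we have $[x,y]\in\f n^{i+j}$ and
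$j[x,y]-i[y,x]=(i+j)[x,y]$. Also $\Delta\f n^j\subset\f n^j$ and
$[\Delta,\ad y]=\ad\Delta y$. Hence
\begin{equation}\label{theta}
[\theta_i(x),\theta_j(y)]=\theta_{i+j}([x,y]),\qquad
[\bar\Delta,\theta_j(y)]=\theta_j(\Delta y).
\end{equation}
Define a linear map on all of $\f{aff}(\f n)^m$ by
\[
p_{\f n}\big((\Delta_\alpha,v_\alpha)_{\alpha}\big)
=\sum_\alpha\frac{w_\alpha}{t_\alpha}\,v_\alpha .
\]
By (\ref{gauss}) it sends $\theta_j(x)$ to $x$ for $j\le2m$, and
$\f n^j=0$ for $j>2m$. All the assertions now follow from (\ref{theta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Take $\f n=L$ and $m=\lceil c/2\rceil$. By Engel's theorem there is a basis
of $E=L\oplus\R$ in which all components of all elements of $\tilde{\f n}$
are strictly upper triangular. Declare it orthonormal, and take its lines
as blocks. Then $\tilde{\f n}$ lies in the nilpotent algebra $\f b(E)^m$.
Lemmas \ref{tri} and \ref{quot} give
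$\so(d+1)^m\con\f b(E)^m\con L\oplus\R^k$.
\end{proof}

\section{General Kinematics}\label{general}

As in Neretin's proof of Ado's theorem \cite{Neretin}, we pass to a
semidirect product with a nilpotent ideal. Here it is enough that this
product map onto $L$.

Let $L=\f s\ltimes\f r$ be a Levi decomposition and $\f n$ the nilradical,
so that $[L,\f r]\subset\f n$. Let $\f r_0$ be the centralizer of $\f s$ in
$\f r$, and $\f h$ a Cartan subalgebra of $\f r_0$. Complete reducibility
gives $\f r=\f r_0+[\f s,\f r]$. The Fitting decomposition gives
$\f r_0=\f h+[\f h,\f r_0]$. Therefore
\begin{equation}\label{shn}
L=\f s+\f h+\f n,\qquad[\f s,\f h]=0,\qquad
\f h\subset\f r\ \text{ is nilpotent}.
\end{equation}

Apply Lemma \ref{quad} to $\f h$ and $\f n$ with $m=\lceil d/2\rceil$. For
$\sigma\in\f s$ and $u\in\tilde{\f h}$ put
$\Delta(\sigma,u)=\ad(\sigma+p_{\f h}u)|_{\f n}$. This is a homomorphism
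from $\f s\oplus\tilde{\f h}$ to the derivations of $\f n$. We can thus
form $\f a=(\f s\oplus\tilde{\f h})\ltimes\tilde{\f n}$ and the two maps
\begin{align}
\f a&\to\f s\oplus\f{aff}(\f h)^m\oplus\f{aff}(\f n)^m,
&(\sigma,u,v)&\mapsto(\sigma,\,u,\,\bar\Delta(\sigma,u)+v),\label{emb}\\
p:\f a&\to L,&(\sigma,u,v)&\mapsto\sigma+p_{\f h}u+p_{\f n}v .
\end{align}
Both are homomorphisms by Lemma \ref{quad}. The first is injective, and the
second is surjective by (\ref{shn}).

If $(\sigma,u,v)\in\ker p$, then $\sigma\in\f s\cap\f r=0$ and
$p_{\f h}u\in\f n$. Each component of its image in $\f{aff}(\f n)$ then has
linear part in $\ad\f n$. Each component in $\f{aff}(\f h)$ has linear part
in $\ad\f h$. So \emph{an element of $\ker p$ has zero $\f s$-component,
and all its other components are nilpotent matrices.}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Pad the affine matrices with zeros to size $d+1$, and apply the
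homomorphism $X\mapsto X-\frac{\tr X}{d+1}1$. It is injective on affine
matrices, which have a zero row, and it fixes nilpotent matrices. This
embeds $\f a$ in $\f g=\f s\oplus\f{sl}(d+1,\R)^{2m}$, and Lemma \ref{quot}
applies. Since $2m\le d+1$,
\[
\dim\f g\le d+(d+1)\big((d+1)^2-1\big)<(d+1)^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
A compact algebra is of type R. This property passes to contractions, by
continuity of eigenvalues, and to subalgebras. This proves necessity.

Conversely, let $L$ be of type R. The Killing form of $\f s$ is
non-positive and non-degenerate, so $\f s$ is compact. By Weyl's theorem
its simply connected group $S$ is compact.

Let $W$ be a composition factor of the $L$-module $\f n$. The vectors of
$W$ killed by $\f n$ form a submodule, which is non-zero by Engel's
theorem. So $\f n$ acts as zero on $W$, and the action of $\f r$ commutes
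with that of $L$. By Schur's lemma the operators from $\f r$ generate a
field, $\R$ or $\C$. Their eigenvalues are imaginary, so they vanish or are
real multiples of one complex structure. Thus $L$ acts on $W$ through the
Lie algebra of the compact group $S\times\mathrm U(1)$, and it preserves an
inner product on $W$.

Split a composition series of $\f n$ as a vector space, and give the pieces
these inner products. Append $\R$ and the padding as further blocks. The
components of (\ref{emb}) in $\f{aff}(\f n)$ have linear parts in
$\ad L|_{\f n}$, so they lie in the resulting algebra $\f b(E)$, where
$\dim E=d+1$. The components in $\f{aff}(\f h)$ lie in a strictly
triangular algebra $\f b(E')$ of the same size. By Lemma \ref{tri},
\begin{equation}\label{k}
\f k:=\f s\oplus\so(d+1)^{2m}\con
\f s\oplus\f b(E')^m\oplus\f b(E)^m\supset\f a .
\end{equation}
Lemma \ref{quot} applies to the middle algebra, so $\f k$ is an expansion
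of $L$. Finally $\dim\f k\le d+d(d+1)^2/2<(d+1)^3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(d)]
Represent $\f s$ by its adjoint action, which is traceless, and is
skew-symmetric when $\f s$ is compact. Place all components of $\f a$ along
the diagonal of one matrix. Its size is at most
$d+2m(d+1)\le M$, and we pad it to size $M$. This embeds $\f a$ in
$\f{sl}(M,\R)$, and for type R in an algebra $\f b(\R^M)$. The elements of
$\ker p$ become nilpotent matrices. For nilpotent $L$ we use
$\f a=\tilde{\f n}$, all of whose elements are nilpotent matrices. Lemmas
\ref{quot} and \ref{tri} finish the proof.
\end{proof}

\section{Counting Regulators}\label{count}

We prove Theorem \ref{T2}. Its upper bound for general $c$ is Theorem
\ref{T1}(a).

An algebra of class at most $2$ has the form $L_T=X\oplus Y$, with $Y$
central and product $T\in\mathcal T=\Hom(\Lambda^2X,Y)$. Every $T$ occurs.
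Put $a=\dim X$, $b=\dim Y$ and $\tau=\dim\mathcal T=b\binom a2$. As in
Higman's count of $p$-groups \cite{Higman}, the maximum for $a+b=d$ is
reached near $a=2d/3$, and
\begin{equation}\label{max}
\max_{a+b=d}\ \tau/d=\tfrac2{27}d^2+O(d).
\end{equation}
We say that $T$ \emph{factors through} $\f g$ if there are linear maps
$\phi:X\to\f g$ and $\psi:\f g\to Y$ with
\begin{equation}\label{factor}
T(x,x')=\psi[\phi x,\phi x'].
\end{equation}
Let $Z(\f g)\subset\mathcal T$ be the closure of the set of such $T$.

\medskip\noindent\emph{Lower bound.}
If $\f g$ is an expansion of $L_T$, then $T$ factors through a limit of
products isomorphic to that of $\f g$. Hence $T\in Z(\f g)$. The pairs
$(\phi,\psi)$ form a space of dimension $d\dim\f g$, so $Z(\f g)$ is a
semialgebraic set of at most that dimension. Only finitely many reductive
algebras satisfy $d\dim\f g<\tau$, and their sets $Z(\f g)$ cannot cover
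$\mathcal T$. So there is a $T$ such that, for all reductive $\f g$,
\begin{equation}\label{generic}
T\in Z(\f g)\ \Longrightarrow\ \dim\f g\ge\tau/d .
\end{equation}
With (\ref{max}) this gives the lower bound for every $c\ge2$.

\medskip
For the matching upper bound we need two lemmas.

\begin{lemma}\label{fac}
If $T$ factors through $\f g$, then $\f g\oplus\so(3)^d$ is a central
expansion of $L_T$.
\end{lemma}

\begin{proof}
Let $\iota$ map $X\oplus Y$ linearly and bijectively onto a Cartan
subalgebra of $\so(3)^d$. Choose a linear map $\chi:\so(3)^d\to Y$ with
$\chi\iota x=-\psi\phi x$ on $X$ and $\chi\iota y=y$ on $Y$. Put
$\phi'x=(\phi x,\iota x)$ and $\psi'(z,z')=\psi z+\chi z'$. These maps
still satisfy (\ref{factor}). Also $\phi'$ is injective, $\psi'$ is
surjective, and $\psi'\phi'=0$.

Give weight $1$ to $\phi'X$, weight $3/2$ to a complement of it in
$\ker\psi'$, and weight $2$ to a complement of $\ker\psi'$. Identify the
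last with $Y$ by $\psi'$. Any three weights satisfy $l\le i+j$, with
equality only for $i=j=1$, $l=2$. The surviving component of the product
is $T$.
\end{proof}

The next lemma is a real form of the stationarity lemma of Blomenhofer and
Casarotti \cite{BC}, who build on \AA dlandsvik and Nenashev. The proof
follows theirs.

\begin{lemma}\label{span}
Let a product $\Gamma$ of real general linear groups act rationally and
irreducibly on $W$. Let $U\subset W$ have dimension $u>0$. Then $W$ is a
sum of $\lfloor\dim W/u\rfloor+u$ translates $gU$.
\end{lemma}

\begin{proof}
Let $s_j$ be the largest dimension of a sum of $j$ translates. Call a tuple
of elements of $\Gamma$ generic if each subtuple attains this maximum. This
is a non-empty Zariski-open condition. For a generic tuple,
\[
I=g_0U\cap(g_1U+\dots+g_jU)
\]
has dimension $\kappa_j=u+s_j-s_{j+1}$. The $\kappa_j$ are non-decreasing
and at most $u$. They are positive from $j_0=\lfloor\dim W/u\rfloor$ on,
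because $j_0+1$ translates cannot be independent. Hence
$\kappa_j=\kappa_{j+1}>0$ for some $j<j_0+u$.

For this $j$ take a generic tuple $(g_0,\dots,g_j,g_1',\dots,g_j')$. By
comparison of dimensions, $I$ is unchanged when we add one term $g_i'U$ to
the sum and then remove $g_iU$. After $j$ such exchanges we find
$I\subset\sum_ig_i'U$. With $g_0,\dots,g_j$ fixed, this holds for all $g'$
in a dense open set $\mathcal O\subset\Gamma^j$.

By irreducibility, finitely many translates $h_lI$ span $W$. Choose $g'$ in
the dense open set $\bigcap_lh_l\mathcal O$. Then $\sum_ig_i'U$ contains
every $h_lI$, so it equals $W$.
\end{proof}

\noindent\emph{Upper bound.}
For $n\ge2$ take the symmetric decomposition $\so(n+1)=\so(n)\oplus\f p$.
Here $\dim\f p=n$, $[\f p,\f p]=\so(n)$, and $\so(n)$ acts faithfully on
$\f p$. Put
\[
X'=X\oplus\f p,\qquad Y'=Y\oplus\f p,\qquad
\mathcal T'=\Hom(\Lambda^2X',Y').
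\]
For $\phi:X'\to\so(n+1)$ and $\psi:\so(n+1)\to Y'$ let
$\Phi(\phi,\psi)\in\mathcal T'$ be the tensor (\ref{factor}). Let $\phi_0$
and $\psi_0$ be the projections onto the summand $\f p$. Then
$\Phi(\phi_0,\psi_0)=0$.

Vary $\phi_0$ by a map $\phi_1:X\to\so(n)$ and $\psi_0$ by a map
$\psi_1:\so(n)\to Y$, both extended by zero on $\f p$. For $x\in X$ and
$e,e'\in\f p$ the first variation of $\Phi$ is
\[
(e,e')\mapsto\psi_1[e,e'],\qquad(x,e)\mapsto[\phi_1x,e].
\]
These values determine $\psi_1$ and $\phi_1$. So the variations fill a
subspace $U\subset\mathcal T'$ of dimension $u=d\binom n2$.

The group $\mathrm{GL}(X')\times\mathrm{GL}(Y')$ acts irreducibly on
$\mathcal T'$, and $\Phi$ is equivariant. Lemma \ref{span} gives
$q=\lfloor\dim\mathcal T'/u\rfloor+u$ translates of $(\phi_0,\psi_0)$ at
which the sum of $q$ copies of $\Phi$ has surjective differential. Its
value there is $0$, so its image contains a neighborhood of $0$. The image
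is invariant under scaling and is therefore all of $\mathcal T'$.

Thus every element of $\mathcal T'$ factors through $\so(n+1)^q$. By
restriction to $X$ and projection to $Y$, so does every $T\in\mathcal T$.
Take $n=\lceil d^{1/5}\rceil$, so that $\dim\mathcal T'=\tau+O(nd^2)$.
Lemma \ref{fac} gives a compact semisimple central expansion of dimension
\[
q\binom{n+1}2+3d\le\frac{n+1}{n-1}\,\frac{\dim\mathcal T'}{d}+O(n^4d)
=\frac\tau d+O(d^{9/5}).
\]
With (\ref{max}) this completes the proof of Theorem \ref{T2}.\qed

\section{Qubit Models}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
We use the notation of Section \ref{general}. For nilpotent $L$, omit
$\f s$ and the $\f h$-components and take $m=\lceil c/2\rceil$. Put
\[
G=S\times\mathrm{SL}(d+1,\R)^{2m},\qquad K=S\times\mathrm{SO}(d+1)^{2m}.
\]
The exponential maps $\tilde{\f h}$ and $\tilde{\f n}$ diffeomorphically
onto closed unipotent groups. The simply connected group of $\f a$ is
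$H=(S\times\exp\tilde{\f h})\ltimes\exp\tilde{\f n}$. The integrated form
of (\ref{emb}) embeds $H$ as a closed subgroup of $G$: the first two
components of the image give $\sigma$ and $u$, and the third then gives
$v$, all continuously. The group $H$ is amenable, since it has a solvable
normal subgroup with compact quotient. Pull $\pi$ back to $H$ along $p$.

By a diagonal argument it suffices to approximate finitely many moments to
a given accuracy. We include the empty product among them, so that the
vectors can be normalized at the end.

\emph{Step 1: the regular representation.} Let $f\in C_c^\infty(H)$ and let
$w$ be a product of elements of $\f a$. Write $wf$ for the corresponding
right-invariant derivative, so that $\pi(w)\pi(f)=\pi(wf)$. Then
\begin{equation}\label{mom}
\langle\pi(f)\Omega,\pi(w)\pi(f)\Omega\rangle
=\iint\overline{f(h')}\,(wf)(h)\,
\langle\Omega,\pi(h'^{-1}h)\Omega\rangle\,dh\,dh' .
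\end{equation}
Since $\Omega$ is smooth, the left side tends to
$\langle\Omega,\pi(w)\Omega\rangle$ as $f$ runs through an approximate
identity. Fix $f$ so that the error is small.

On an amenable group every continuous positive definite function is a
limit, uniformly on compact sets, of diagonal matrix elements of the
regular representation \cite{Hul}, \cite[\S18.3]{Dix}. The regular
representation $\Lambda$ of $G$ restricts to a multiple of that of $H$. So
we can approximate $\langle\Omega,\pi(h)\Omega\rangle$ in this way by
$\langle\xi,\Lambda(h)\xi\rangle$ with $\xi\in L^2(G)$, and by density with
$\xi\in C_c^\infty(G)$. Formula (\ref{mom}) holds for $(\Lambda,\xi)$ too.
Hence the moments of $\eta=\Lambda(f)\xi\in C_c^\infty(G)$ approximate
those of $\Omega$.

\emph{Step 2: the compact group.} Choose a linear right inverse
$J:L\to\f a$ of $p$. Apply $\Theta_\ep$ of (\ref{Theta}) in each matrix
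factor, and the identity on $\f s$. Then $\Theta_\ep J$ takes values in the
Lie algebra of the compact group $A_\ep KA_\ep^{-1}$, and it tends to $J$.
The moments of $\eta$ are multilinear forms on the Lie algebra of $G$. For
small $\ep$ they therefore change little when $\Theta_\ep J$ replaces $J$.

Fix such an $\ep$. The projections onto finite sums of isotypic components
for $A_\ep KA_\ep^{-1}$ commute with that group and tend strongly to the
identity. They thus give vectors with moments as close as we wish to those
of $\eta$. By the Peter--Weyl theorem each such vector lies in a
finite-dimensional invariant subspace. Conjugating back to $K$ gives a
finite model over $\f k$.

\emph{Class $2$.} For the smaller algebra of Theorem \ref{T2}, let $K$ be
its compact simply connected group. Carry out Step 1 with $G=H$ the simply
connected group of the limit $L\oplus\R^k$, in exponential coordinates. The
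weights in Lemma \ref{fac} are positive, so $\delta_\ep\to0$. For small
$\ep$ the map $z\mapsto\exp(\delta_\ep z)$ is thus a chart of $K$ on a
fixed ball containing the support of $\eta$. We regard $\eta$ as a function
on $K$.

Let $B$ be the adjoint of $z$ for the rescaled product. In this chart the
right-invariant field of $\delta_\ep x$ is $\frac{B}{e^B-1}\,x$, and the
Haar density, normalized at $0$, is $\det\frac{1-e^{-B}}{B}$. As $\ep\to0$,
$B$ tends to the nilpotent adjoint of $z$ in $L\oplus\R^k$. So these fields
and densities converge to those of $G$, with all derivatives, uniformly on
the ball. Hence the moments of $\eta$ in $L^2(K)$, for the generators
$\delta_\ep x$, converge to those in $L^2(G)$. We conclude by Peter--Weyl
as before.

\emph{Step 3: the cells.} Embed $K$ in some $\mathrm{SO}(2\ell)$. A cell
has $2\ell$ anticommuting Hermitian generators $\gamma^\alpha$ of square
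$1$. Its spinor space $\Sigma$ is that of $\ell$ qubits. The sum in
(\ref{cliff}) is the action of $\so(2\ell)$ on $\Sigma^{\otimes N}$, with
$N=N_\nu$.

The representation $\C^{2\ell}$ of $K$ is faithful and self-dual. So every
irreducible representation of $K$ occurs in $(\C^{2\ell})^{\otimes j}$ for
some $j\ge1$. Since $\Sigma\otimes\Sigma$ is the exterior algebra of
$\C^{2\ell}$, it contains $\C\oplus\C^{2\ell}$. That irreducible
representation therefore occurs at least $\binom{N/2}{j}$ times in
$\Sigma^{\otimes N}$ for even $N$. Hence each of our finite-dimensional
representations of $K$ is contained in some $\Sigma^{\otimes N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Fix $x\in L$. Let $Q_\nu$ be the characteristic polynomial of $\ad J_\nu x$
on $\f k$, scaled so that its largest coefficient has modulus $1$. Its
degree is fixed and its roots are imaginary. A subsequence converges to a
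polynomial $Q\ne0$, and by Hurwitz's theorem all roots of $Q$ are
imaginary.

For $y\in L$ the Cayley--Hamilton theorem gives
$Q_\nu(\ad\breve x)\breve y=0$. Take matrix elements between vectors of the
form $\breve x_1\cdots\breve x_r\Omega_\nu$. They are linear combinations
of moments with convergent coefficients. In the limit all matrix elements
of $\pi(Q(\ad x)y)$ on the invariant space $\mathcal D$ vanish.
Faithfulness gives $Q(\ad x)=0$. So the eigenvalues of $\ad x$ are
imaginary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(c)]
Take $a,b$ attaining (\ref{max}), and $T$ satisfying (\ref{generic}). For a
faithful state, the real and imaginary parts of the functionals
$z\mapsto\langle\eta,\pi(z)\eta'\rangle$, with $\eta,\eta'\in\mathcal D$,
span the dual of $L_T$. Express the projection $L_T\to Y$ through finitely
many of them. In this expression replace $\pi(z)$ by $\rho_\nu(z)$, now
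with $z\in\f k$, and replace each vector $\pi(x_1)\cdots\pi(x_r)\Omega$ by
$\breve x_1\cdots\breve x_r\Omega_\nu$. This defines linear maps
$\psi_\nu:\f k\to Y$. Convergence of moments gives
$\psi_\nu[J_\nu x,J_\nu x']\to T(x,x')$. So $T\in Z(\f k)$, and
(\ref{generic}) applies because $\f k$ is reductive.
\end{proof}

\section{Galileo and Poincar\'e Kinematics}

The Galileo algebra with its mass generator is $\so(3)\ltimes\f n$. The
ideal $\f n$, spanned by the boosts, momenta, energy and mass, has
dimension $8$ and class $3$. Here (\ref{shn}) holds with $\f h=0$, no
padding is needed, and the two nodes $(3\pm\sqrt3)/6$ suffice. The
construction (\ref{k}) gives the compact expansion
\[
\so(3)\oplus\so(9)\oplus\so(9)
\]
of dimension $75$. Every smooth state of a free non-relativistic particle,
of any mass and spin, has a qubit model over this algebra. The Hamiltonian
is one of the generators.

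Finkelstein asked whether the representations of groups like the Poincar\'e
group can be approximated by finite-dimensional representations of a nearby
orthogonal group \cite{F}. For positive definite metric and convergence of
moments, Theorem \ref{T3} decides this for the faithful states of every Lie
algebra. The adjoint of a Lorentz boost has non-zero real eigenvalues, so
the Poincar\'e algebra is not of type R. The generators that vanish on
$\mathcal D$ form an ideal, and every non-zero ideal contains the
translations. Hence a Poincar\'e state that is not translation invariant
has no finite model, whatever fixed number of regulators is allowed. Models
with indefinite metric, such as the $\so(3,3)$ model of \cite{BFGS}, are
not excluded.

Two quantitative questions remain open. For unrestricted $L$ we place the
worst-case dimension of a semisimple expansion only between the orders
$d^2$ and $d^3$. We also give no bound on the number of cells needed for a
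prescribed accuracy.

\end{document}
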